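# The Sharp Rate and the Domain of Attraction for Brownian Queues in Tandem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cator, López and Pimentel proved that a zero mean ergodic arrival process, sent through $n$ Brownian queues in tandem, converges in distribution to a Brownian motion. We consider arbitrary arrival processes. Over inputs whose average rates lie in a fixed subcritical interval, the worst total variation distance between the departures on $[0,\ell]$ and the set of invariant laws has order exactly $\min\{1,\ell(\log n/n)^{1/3}\}$. We also find all invariant laws and all possible limits, with no stationarity or slope assumption, and give a necessary and sufficient condition for convergence. For ergodic inputs, the Brownian approximation holds in total variation on windows of length $o(n^{2/3})$, and this scale is optimal.

**Subclass** 60K25, 60K35.

## 1 Introduction

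An output theorem identifies an arrival law that a queue preserves. The attractiveness problem asks whether a long line of queues drives other inputs to such a law. For ergodic inputs it was solved by Mountford and Prabhakar [MP] for exponential servers, by Prabhakar [P] for general servers, and by Cator, López and Pimentel [CLP] for Brownian servers. For Brownian servers, we determine which inputs are attracted and how many queues this takes.

Fix $\mu>0$ and independent two-sided standard Brownian motions $B^{(n)}$. The service processes are $s^{(n)}(x)=\mu x-B^{(n)}(x)$. The arrival process $a=d^{(0)}$ is continuous, vanishes at $0$, and is independent of the services. Queue lengths and departures are given by
$$q^{(n)}(x)=\sup_{z\le x}\{d^{(n-1)}(x)-d^{(n-1)}(z)-s^{(n)}(x)+s^{(n)}(z)\},$$
$$d^{(n)}(x)=d^{(n-1)}(x)-q^{(n)}(x)+q^{(n)}(0).$$
We work with
$$\nu(x)=\mu x-a(x),\qquad M_n(x)=\mu x-d^{(n)}(x).$$
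The input $\nu$ is *admissible* if the system is defined, that is, if all queue lengths are almost surely finite.

Let $\mathsf W_\theta$ be the law of two-sided Brownian motion with drift $\theta$. For a probability measure $\pi$ on $[0,\infty)$, put $\mathsf W_\pi=\int\mathsf W_\theta\,\pi(d\theta)$. Each $\mathsf W_\theta$ with $\theta>0$ is invariant for the chain $(M_n)$ [HW, OY1]. Theorem 1.1 of [CLP] says that $M_n\to\mathsf W_\mu$ in distribution when $a$ is ergodic with mean zero.

Write $\|\cdot-\cdot\|_\ell$ for the total variation distance between laws restricted to $[0,\ell]$, and set
$$\varepsilon=\varepsilon_n=(\log n/n)^{1/3}.$$
For $0<\alpha<\beta$, let $\mathcal V$ be the set of continuous functions with $\alpha\le\nu(x)/x\le\beta$ for all $x\neq0$.

**Theorem 1.1.** *There are $c,C,n_0>0$, depending only on $\alpha,\beta$, such that for all $n\ge n_0$ and $\ell\ge1$,*
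$$c\min\{1,\ell\varepsilon_n\}\le\sup_{\nu\in\mathcal V}\inf_\pi\|M_n-\mathsf W_\pi\|_\ell\le C\min\{1,\ell\varepsilon_n\}.$$

So in the worst case, order $\ell^3\log\ell$ queues are necessary and sufficient to equilibrate a long window of length $\ell$. Theorem 2.1 gives an upper bound for every admissible input, with an explicit $\pi$.

An admissible input satisfies $\nu(-t)/\sqrt t\to-\infty$ as $t\to\infty$, since otherwise $q^{(1)}(0)=\infty$ by the zero-one law. We may therefore define
$$\Phi(s)=\max_{t\ge0}\{\nu(-t)+2\sqrt{st}\},\qquad \Theta_n=\sqrt{n/(t^*(n)\vee1)},\tag{1.1}$$
where $t^*(s)$ is the largest maximizer. The function $t^*$ is nondecreasing and tends to infinity.

**Theorem 1.2.** *Let $\nu$ be admissible.*

*(a) If a subsequence of $(M_n)$ converges in distribution, then its limit is some $\mathsf W_\pi$, and it converges in total variation on compact intervals. The invariant laws are exactly the $\mathsf W_\pi$ with $\pi(\{0\})=0$.*

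*(b) Suppose that almost surely*
$$\nu(-t)/\sqrt{t\log\log t}\to-\infty\quad\text{as }t\to\infty.\tag{1.2}$$
*Then $M_n$ converges in distribution if and only if $\Theta_n$ converges in distribution to a law $\pi$ on $[0,\infty)$. The limit is $\mathsf W_\pi$.*

*(c) Let $\nu$ be deterministic and $\theta>0$. Then $M_n\to\mathsf W_\theta$ if and only if $\liminf_{x\to-\infty}\nu(x)/x=\theta$ and this lower limit is attained along a sequence $x_k\downarrow-\infty$ with $x_{k+1}/x_k\to1$.*

Condition (1.2) is weaker than the standing assumption $\liminf_{x\to-\infty}\nu(x)/x>0$ of [CLP]. For the ergodic inputs of that paper, the window can be much longer than in Theorem 1.1, with no mixing assumption.

**Theorem 1.3.** *Suppose that $\nu$ has stationary increments and that $\nu(x)/x\to\theta$ almost surely as $x\to-\infty$, for a constant $\theta>0$. Then $\Theta_n\to\theta$ almost surely, and*
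$$\|M_n-\mathsf W_{\mathrm{Law}(\Theta_n)}\|_{\ell_n}\to0\qquad\text{whenever }\ell_n=o(n^{2/3}).$$
*For $\nu(x)=\theta x$ and $\ell_n/n^{2/3}\to\infty$, we have $\inf_\pi\|M_n-\mathsf W_\pi\|_{\ell_n}\to1$.*

Several related results have appeared since [CLP]. The Busemann functions of this model and their joint law were found in [ARS, SS]. Invariant laws were classified for the KPZ equation [JRS, DS1], the KPZ fixed point [DS2] and half-space geometric last-passage percolation [DSY]. The accompanying attraction theorems impose asymptotic slope conditions. An earlier qualitative theory for exclusion processes is in [BM].

The closest quantitative result is due to Balázs, Busani and Seppäläinen [BBS]. They proved local stationarity in total variation on windows $o(n^{2/3})$ for point-to-point exponential last-passage percolation. Brownian comparisons for general data on the KPZ scale appear in [CHH, TS]. In Theorem 1.1, macroscopically distant parts of the input may compete, so the bound must also hold at shocks. We know of no earlier sharp rate with this uniformity.

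### 1.1 Contribution

The method of [CLP] traps the output between two stationary outputs, which requires knowing the direction of the exit point. For a general input this direction is random and correlated with the output.

Our proof of the upper bound instead encodes, for each candidate exit point, both its optimality and its output in a single Dyson Brownian motion. This uses an instance of the shift invariance found by Borodin, Gorin and Wheeler [BGW] and Dauvergne [D]. A majorization inequality shows that the observation window helps the candidate no more than a rise of the top particle by order $\ell$ would. Such a rise preserves non-intersection, the structure behind the Brownian Gibbs property [CH]. Its Cameron–Martin cost is $O(\ell\varepsilon_n)$, however many candidates there are.

The lower bound comes from a shock. The usual shocks from deterministic data fluctuate on scale $n^{1/3}$ [FN]. By letting two large groups of sources compete, we confine one to scale $(n/\log n)^{1/3}$. Theorem 1.3 combines the trapping argument of [CLP, BBS] with the maximal ergodic inequality.

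### 1.2 Structure of the paper

Section 2 introduces the last-passage system, states the general estimate and recalls Dyson Brownian motion. Section 3 contains the proofs, beginning with exit point estimates and local comparison.

## 2 Convergence of the Brownian models

### 2.1 The last-passage percolation system

For $z\le x$ let
$$L_n(z,x)=\max_{z=z_0\le\dots\le z_n=x}\sum_{k=1}^n\big(B^{(k)}(z_k)-B^{(k)}(z_{k-1})\big).$$
We index the starting point $z=-t$ by $t$ and call $t$ a *source*. Put
$$X_t(x)=\nu(-t)+L_n(-t,x),\qquad H_n(x)=\sup_{t\ge-x}X_t(x).$$
Then $H_n$ is continuous, $q^{(n)}=H_n-H_{n-1}$ with $H_0=\nu$, and $M_n=H_n-H_n(0)$; see [OY1, CLP]. The process $H_n$ is also the $n$-th particle in the system of one-sided reflected Brownian motions with leftmost particle $\nu$, so our results apply to that system. We often omit the index $n$.

Fix $x$. Almost surely, all maximizing sequences for $H(x)$ converge to one point $\tau(x)=\tau_n(x)\in[-x,\infty]$, the *exit point*. To see this, take rationals $-x<q<q'$. Adding a common ramp on $[-q',-q]$ to $B^{(1)},\dots,B^{(n)}$ shifts $\sup_{t\ge q'}X_t(x)$ by a constant and fixes $\sup_{t\le q}X_t(x)$. The Gaussian coordinate in this direction is independent of the rest of the environment, so the two suprema differ almost surely.

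By path crossing, $y\mapsto L(-s,y)-L(-t,y)$ is nondecreasing when $s<t$. Hence $\tau$ is nonincreasing, and for $-t\le x\le y\le x'$,
$$\begin{aligned}\tau(x')\ge t&\ \Longrightarrow\ H(y)-H(x)\le L(-t,y)-L(-t,x),\\ \tau(x)\le t&\ \Longrightarrow\ H(y)-H(x)\ge L(-t,y)-L(-t,x).\end{aligned}\tag{2.1}$$

**Theorem 2.1.** *Let $\nu$ be admissible and let $\pi_n$ be the law of $\sqrt{n/(\tau_n(0)\vee1)}$. For $A>1$, $n\ge2$ and $\ell\ge1$,*
$$\|M_n-\mathsf W_{\pi_n}\|_\ell\le C_A\,\ell\varepsilon_n+\mathbb P\big(\tau_n(\ell)<n/A\big)+\min\Big\{\mathbb P\big(\tau_n(\ell)>An\big),\,3\sqrt{\ell/A}\Big\},$$
*where $C_A$ depends only on $A$.*

### 2.2 Dyson Brownian motion

Dyson Brownian motion $\lambda_1\ge\dots\ge\lambda_n$ solves
$$d\lambda_i=dw_i+\sum_{j\ne i}\frac{du}{\lambda_i-\lambda_j},$$
where the $w_i$ are independent standard Brownian motions. Write $\Lambda=\lambda_1$, and $\mathbb P_\lambda$ for the law started from $\lambda$. Unless stated otherwise, it starts from $0$.

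It has two other standard descriptions. It is the spectrum of $\operatorname{diag}(\lambda)+\Xi(u)$, where $\Xi$ is Hermitian Brownian motion [AGZ]. From distinct starting points, it is the Doob transform by $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$ of Brownian motion killed at collisions.

Set $\theta_t=\sqrt{n/t}$. Scaling and the standard bound $\mathbb E\Lambda(1)\le2\sqrt n$ give
$$\mathbb E[\Lambda(t+x)-\Lambda(t)]\le x\theta_t\qquad(x\ge0).\tag{2.2}$$
Ledoux and Rider [LR] proved that
$$\mathbb P\big(|\Lambda(u)-2\sqrt{nu}|>\delta\sqrt{nu}\big)\le Ce^{-cn\delta^{3/2}}\qquad(0<\delta\le1).\tag{2.3}$$

For an interval $I$, define $\lambda[I]\in\mathbb R^n$ by
$$\lambda_1[I]+\dots+\lambda_k[I]=\max\sum_{i=1}^k\int_I dB^{(\gamma_i(y))}(y).$$
The maximum is over nondecreasing step functions $\gamma_1<\dots<\gamma_k$ from $I$ to $\{1,\dots,n\}$. In particular, $\lambda_1[z,x]=L_n(z,x)$.

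The following lemma is a Brownian form of the scrambled RSK correspondence of [D]. We include a proof for completeness.

**Lemma 2.2.** *If $(I_u)_{u\ge0}$ is a deterministic increasing family of intervals with $|I_u|=u$, then $u\mapsto\lambda[I_u]$ is a Dyson Brownian motion.*

*Proof.* For $I_u=[0,u]$ this is the theorem of O'Connell and Yor [OY2]; see also [DOV]. It remains to show that the law does not depend on the family.

Replace the $B^{(k)}$ by independent Poisson processes of rate $m$. The points in $I_u$ spell a word in $\{1,\dots,n\}$. By Greene's theorem, $\lambda[I_u]$ is the shape of its insertion tableau. As $u$ grows, independent uniform letters are appended at rate $nm$. A letter on the right acts by row insertion, and a letter on the left by column insertion.

Each operation is a bijection from pairs (tableau of a given shape, letter) onto the tableaux whose shape is obtained by adding one box. By induction, the tableau is uniform given the history of shapes, and the transition probabilities of the shape do not depend on the side used.

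Now center, divide by $\sqrt m$ and let $m\to\infty$. Each $\lambda[I]$ is a continuous functional of the environment, so the claim passes to the limit. ∎

## 3 Proofs

Constants $c,C$ may change from line to line and depend on fixed parameters such as $A$. They never depend on $n$ or $\ell$. We take $n$ large, since Theorem 2.1 is trivial for bounded $n$. We use $\|\mathsf W_\theta-\mathsf W_{\theta'}\|_\ell\le|\theta-\theta'|\sqrt\ell$ without comment.

### 3.1 Shape estimates and exit points

Let $\psi(u)=\sqrt{u\log\log(u+3)}$.

**Lemma 3.1.** *For each $\eta\in(0,1)$, with probability at least $1-Ce^{-cn}$,*
$$\Lambda(u)\le(2+\eta)\sqrt{nu}+\eta n+C\psi(u)\quad\text{for all }u\ge0.$$

*Proof.* The top eigenvalue is a convex $1$-Lipschitz function of $\Xi$. Gaussian concentration and Doob's inequality give
$$\mathbb P\Big(\sup_{v\le u}\Lambda(v)>2\sqrt{nu}+y\Big)\le e^{-y^2/2u}.$$
Apply this with $u_k=\delta n(1+\delta)^k$ and $y_k=\delta\sqrt{nu_k}+2\sqrt{u_k\log(k+1)}$ for $k\ge0$. The probabilities sum to at most $2e^{-\delta^2n/2}$. Take $\delta$ small in terms of $\eta$. ∎

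**Lemma 3.2.** *Let $\nu$ be deterministic and admissible. Fix $x\in\mathbb R$, $\gamma>0$ and $\delta\in(0,1)$. The following implications hold with probability tending to one.*

*(i) If $t^*((1-\delta)n)\ge\gamma n$, then $\tau_n(x)\ge(1-\delta)\gamma n$.*

*(ii) If (1.2) holds and $t^*((1+\delta)n)\le\gamma n$, then $\tau_n(x)\le(1+\delta)\gamma n$.*

*Consequently, for a random input satisfying (1.2), $\tau_n(x)/n$ converges in law on the extended line if and only if $t^*(n)/n$ does, and the limits agree.*

*Proof.* Let $s=(1-\delta)n$ in (i), let $s=(1+\delta)n$ in (ii), and put $t_0=t^*(s)$. Use the maximality of $t_0$, Lemma 3.1, and (2.3) at $t_0+x$. With probability tending to one, for all sources $t\ge0$,
$$X_t(x)-X_{t_0}(x)\le2(\sqrt s-\sqrt n)(\sqrt{t_0}-\sqrt t)+\eta\sqrt n(\sqrt t+\sqrt{t_0})+2\eta n+C\psi(t).$$
For $-x\le t<0$, the same bound holds with $t$ replaced by $0$ on the right.

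In (i), for $t\le(1-\delta)\gamma n$ the first term is at most $-c\sqrt{nt_0}$. It dominates the others when $\eta$ is small.

In (ii), for $t\ge(1+\delta)\gamma n$ the first term is at most $-c\sqrt{nt}$. It dominates unless $C\psi(t)>\eta\sqrt{nt}$. For those remaining $t$ we have $X_t(x)\le\nu(-t)+C'\psi(t)$. This tends uniformly to $-\infty$ by (1.2), whereas $H_n(x)\ge\nu(x)$.

For the last assertion, integrate (i) and (ii) over $\nu$, use the monotonicity of $t^*$, and let $\delta\downarrow0$. ∎

Put $D=n\varepsilon$ and $\xi_j=\lambda_1-\lambda_j$. For a constant $K$, let $G_t$ be the event that
$$\Lambda(t)-\Lambda(t-D)\le(\theta_t+K\varepsilon)D\quad\text{and}\quad\sum_{j\ge2}\frac1{\xi_j(t)+2/\varepsilon}\ge\theta_t-K\varepsilon.\tag{3.1}$$

**Lemma 3.3.** *There is $K=K(A)$ such that, with probability at least $1-1/n$, the event $G_t$ holds for all $t\in[n/A,An]$.*

*Proof.* Let $h=n\varepsilon^2$, so that $\varepsilon h=\log n$. By (2.3) there is $K_1$ such that, for each $t\le An$,
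$$|\Lambda(t)-2\sqrt{nt}|\le K_1h\tag{3.2}$$
outside probability $n^{-10}$.

Fix $t\in[n/A,An]$. Put $e_t=2\sqrt{nt}$, $\kappa=(K_1+3)h$ and $g(y)=1/(\kappa+(e_t-y)_+)$. Let $\sigma$ be the semicircle law on $[-e_t,e_t]$. For $z>e_t$,
$$n\int\frac{\sigma(dy)}{z-y}=\frac{z-\sqrt{z^2-e_t^2}}{2t}.$$
Evaluating this expression and its derivative at $z=e_t+\kappa$ gives $n\int g\,d\sigma\ge\theta_t-C\varepsilon$ and $n\int g^2d\sigma\le C/(n\varepsilon)$.

Götze and Tikhomirov [GT] proved that the expected number of GUE eigenvalues below any level differs from its semicircle value by at most an absolute constant. Since $g$ is monotone and bounded by $1/h$, integration by parts gives
$$\mathbb E\sum_jg(\lambda_j)\ge\theta_t-C\varepsilon,\qquad\mathbb E\sum_jg(\lambda_j)^2\le\frac C{n\varepsilon}.$$

The eigenvalues are determinantal with a projection kernel. Thus $\mathbb E\prod_j(1-f(\lambda_j))\le\exp(-\mathbb E\sum_jf(\lambda_j))$ for $0\le f\le1$. Take $f=1-e^{-ug}\ge ug-u^2g^2/2$ and optimize Chernoff's bound over $u>0$:
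$$\mathbb P\Big(\sum_jg(\lambda_j)<\theta_t-(C+K_2)\varepsilon\Big)\le e^{-cK_2^2n\varepsilon^3}\le n^{-10}\tag{3.3}$$
for large $K_2$.

Apply (3.2) and (3.3) on a grid of mesh $n^{-6}$. By Weyl's inequality and Gaussian tails, outside probability $n^{-2}$ no eigenvalue moves by more than $1/n$ within a grid interval. Both estimates therefore hold for all $t$, with additional errors at most $1$ and $\varepsilon$ respectively.

The first inequality in (3.1) follows because $h/D=D/n=\varepsilon$. The second follows from $1/(\xi_j+2/\varepsilon)\ge g(\lambda_j)$ and $g(\lambda_1)\le\varepsilon$. ∎

### 3.2 Local comparison

For $\lambda$ with distinct coordinates, set
$$b(\lambda)=\sum_{j\ge2}\xi_j^{-1},\qquad V(\lambda)=\sum_{j\ge2}\xi_j^{-2}.$$

**Lemma 3.4.** *Under $\mathbb P_\lambda$, let $S(x)=\Lambda(x)-\lambda_1$. Then*
$$\|S-\mathsf W_{b(\lambda)}\|_\ell\le81\,\ell V(\lambda),\qquad\mathbb P_\lambda\Big(\sup_{x\le\ell}b(\lambda(x))>2b(\lambda)\Big)\le88\,\ell V(\lambda).$$

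*Proof.* Write $b_0,V_0$ for the initial values. The generator is $\mathcal Lf=(2\Delta)^{-1}\nabla^2(\Delta f)$. All derivatives of $\Delta$ are harmonic, so $\mathcal L$ annihilates $\partial_1\Delta/\Delta=b$ and $\partial_1^2\Delta/\Delta=b^2-V$. Direct differentiation then gives
$$\mathcal LV=|\nabla b|^2\le2V^2,\qquad|\nabla V|^2\le8V^3.$$

Let $\zeta$ be the first time that $V=2V_0$. Before $\zeta$ we have $\mathcal L(V-V_0)^2\le80V_0^3$, so $\mathbb P(\zeta\le\ell)\le80\ell V_0$. The process $b(\lambda(x\wedge\zeta))$ is a martingale with variance at most $8V_0^2x$. Doob's inequality and $V_0\le b_0^2$ give the second claim.

On $\{\zeta>\ell\}$, the process $S$ agrees on $[0,\ell]$ with
$$w_1(x)+b_0x+\int_0^{x\wedge\zeta}(b-b_0)\,du.$$
By Girsanov's theorem, the law of this process has relative entropy at most $\frac12\mathbb E\int_0^{\ell\wedge\zeta}(b-b_0)^2du\le2\ell^2V_0^2$ with respect to $\mathsf W_{b_0}$. Pinsker's inequality gives the first claim. ∎

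For the rest of this subsection, the input is a finite set of sources $T\subset(0,\infty)$ with arbitrary real weights $\nu_t$. Thus $H(x)=\max_{t\in T}\{\nu_t+L(-t,x)\}$, with maximizer $\tau(x)$. No constant will depend on $T$ or on the weights.

Take $\lambda(u)=\lambda[-u,0]$, and for $t\in T$ define
$$R_t=\{\Lambda(s)+\nu_s\le\Lambda(t)+\nu_t\ \text{ for all }s\in T,\ s<t\},$$
$$\phi_t(\lambda)=\mathbb P_\lambda\big(\Lambda(s-t)-\lambda_1+\nu_s\le\nu_t\ \text{ for all }s\in T,\ s>t\big).$$
By the Markov property,
$$\mathbb P\big(\tau(0)=t\mid\lambda(u),u\le t\big)=\mathbf 1_{R_t}\phi_t(\lambda(t)).\tag{3.4}$$
Let $\mathbf e=(1,0,\dots,0)$. For $v\in\mathbb R^n$ put
$$r(v)=2\max_{k\le n}\Big(v_1-\frac{v_1+\dots+v_k}k\Big)\ge0.$$

**Lemma 3.5.** *The function $r\mapsto\phi_t(\lambda+r\mathbf e)$ is nondecreasing on $[0,\infty)$. If $\lambda$ and $\lambda+v$ are both ordered and $r\ge r(v)$, then $\phi_t(\lambda+v)\le\phi_t(\lambda+r\mathbf e)$.*

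*Proof.* We show that $\phi_t(y)\le\phi_t(y')$ whenever $y,y'$ are ordered and
$$\sum_{j\le k}(y_1-y_j)\le\sum_{j\le k}(y_1'-y_j')\quad\text{for all }k.$$
Both claims follow, since $\sum_{j\le k}(v_1-v_j)\le(k-1)r(v)$.

Adding a constant to all coordinates does not change $\phi_t$, so assume $y_1=y_1'=0$. At these two points $\phi_t$ equals
$$p(z)=\mathbb P\big(\lambda_{\max}(\operatorname{diag}z+\Xi(s-t))\le\nu_t-\nu_s\ \text{ for all }s\in T,\ s>t\big).$$
The function $p$ is symmetric on $\mathbb R^n$ and nonincreasing in each coordinate. It is log-concave by Prékopa's theorem, because the event is convex in $(z,\Xi)$.

Our assumption says that $y'$ is weakly submajorized by $y$. Hence $y'$ lies coordinatewise below a convex combination $z$ of permutations of $y$ [MOA]. Therefore $p(y')\ge p(z)\ge p(y)$. ∎

Set $Y=Y(t,\lambda)=b(\lambda)-\theta_t+K\varepsilon$. When the second inequality in (3.1) holds,
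$$Y\ge0,\qquad\xi_2^{-1}\le Y+\varepsilon,\qquad V\le b/\xi_2\le(\theta_t+Y)(Y+\varepsilon).\tag{3.5}$$

**Lemma 3.6.** *For $t\in T\cap[n/A,An]$ and $0\le r\le1/\varepsilon$,*
$$\mathbb E\Big[\mathbf 1_{R_t\cap G_t}\big(1+\tfrac r2Y(t,\lambda(t))\big)\,\phi_t(\lambda(t)+r\mathbf e)\Big]\le e^{(2K+1)r\varepsilon}\,\mathbb P(\tau(0)=t).$$

*Proof.* Condition on the path up to time $t-D$, and use the Doob transform on $[t-D,t]$. Add to the top path the linear ramp that rises from $0$ to $r$ on this interval. This preserves non-intersection and the event $R_t$. It multiplies $\Delta(\lambda(t))$ by $\prod_{j\ge2}(1+r/\xi_j(t))$. So (3.4) and the Cameron–Martin formula give
$$\mathbb P(\tau(0)=t)\ge\mathbb E\Big[\mathbf 1_{R_t}\phi_t(\lambda(t)+r\mathbf e)\,e^{-\frac rD(\Lambda(t)-\Lambda(t-D))-\frac{r^2}{2D}}\prod_{j\ge2}\Big(1+\frac r{\xi_j(t)}\Big)\Big].$$

Let $g_j=1/(\xi_j+2/\varepsilon)$. Since $r\le1/\varepsilon$,
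$$\Big(1+\frac r{\xi_j}\Big)e^{-rg_j}\ge\Big(1+\frac r{\xi_j}\Big)(1-rg_j)\ge1+\frac r2\Big(\frac1{\xi_j}-g_j\Big).$$
On $G_t$ the product is therefore at least $e^{r(\theta_t-K\varepsilon)}(1+rY/2)$. The first inequality in (3.1), together with $r/D\le\varepsilon$, completes the proof. ∎

**Proposition 3.7.** *For every interval $I\subset[n/A,An]$, every $\ell\ge1$ and every Borel set $\mathcal E\subset C[0,\ell]$,*
$$\mathbb P(M\in\mathcal E,\ \tau(\ell)\in I)\le\mathbb E\big[\mathsf W_{\theta_{\tau(0)}}(\mathcal E);\ \tau(0)\in I\big]+C_A\ell\varepsilon.\tag{3.6}$$

*Proof.* Throughout, $t$ ranges over $T\cap I$.

*Step 1: a Dyson motion for each source.* Define
$$\lambda^t(u)=\begin{cases}\lambda[-u,0],&u\le t,\\ \lambda[-t,u-t],&t\le u\le t+\ell,\\ \lambda[\ell-u,\ell],&u\ge t+\ell.\end{cases}$$
This is a Dyson Brownian motion by Lemma 2.2. Put
$$S^t(x)=L(-t,x)-L(-t,0),\qquad r^t=r\big(\lambda^t(t+\ell)-\lambda^t(t)\big).$$
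Let $E_t$ be the intersection of $R_t$, $G_t$, $\{r^t\le1/\varepsilon\}$ and
$$\{L(-s,\ell)+\nu_s\le L(-t,\ell)+\nu_t\ \text{ for all }s\in T,\ s>t\}.$$
Thus $t$ beats the smaller sources at time $0$ and the larger ones at time $\ell$. The Markov property of $\lambda^t$ gives
$$\mathbb P(E_t,\,S^t\in\mathcal E)=\mathbb E\big[\mathbf 1_{R_t\cap G_t}\,U_t(\lambda(t))\big],\tag{3.7}$$
where
$$U_t(\lambda)=\mathbb E_\lambda\big[\phi_t(\lambda(\ell));\ S\in\mathcal E,\ r(\lambda(\ell)-\lambda)\le1/\varepsilon\big].$$

*Step 2: a bound on $U_t$.* Let
$$\bar r=\min\{1/\varepsilon,\ 4(\sqrt A+1)\ell+r(w(\ell))\}.$$
Its law does not depend on $(t,\lambda)$. Successive averages of independent $N(0,\ell)$ variables form a reverse martingale, so their largest absolute value has mean at most $2\sqrt\ell$. Hence $\mathbb E\bar r\le C\ell$.

We claim that whenever (3.5) holds,
$$\begin{aligned}U_t(\lambda)\le{}&\phi_t(\lambda)\mathsf W_{\theta_t}(\mathcal E)+\mathbb E\big[\phi_t(\lambda+\bar r\mathbf e)-\phi_t(\lambda)\big]\\&+C\ell(Y+\varepsilon)\,\phi_t(\lambda+\mathbf e/\varepsilon).\end{aligned}\tag{3.8}$$
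By Lemma 3.5, the integrand defining $U_t$ is always at most $\phi_t(\lambda+\mathbf e/\varepsilon)$. This proves the claim when $Y>1$.

If $Y\le1$, then $b\le\sqrt A+1$, $V\le C(Y+\varepsilon)$ and $|b-\theta_t|\le Y+K\varepsilon$. Lemma 3.4 gives
$$\mathbb P_\lambda(S\in\mathcal E)\le\mathsf W_{\theta_t}(\mathcal E)+C\ell(Y+\varepsilon).$$
Let $v=\lambda(\ell)-\lambda$. The sum of the top $k$ coordinates has nonnegative drift, so $\sum_{j\le k}v_j\ge\sum_{j\le k}w_j(\ell)$. By Lemma 3.4, outside probability $C\ell(Y+\varepsilon)$ we also have $v_1\le w_1(\ell)+2(\sqrt A+1)\ell$. In that case $r(v)\le1/\varepsilon$ implies $r(v)\le\bar r$. Lemma 3.5 now gives (3.8).

*Step 3: summation over sources.* Define the measures
$$\rho_r(F)=\sum_t\mathbb E\big[\mathbf 1_{R_t\cap G_t}\,\phi_t(\lambda(t)+r\mathbf e)\,F(t,\lambda(t))\big],$$
and let $p=\mathbb P(\tau(0)\in I)$. By (3.4) and Lemma 3.3, $\rho_0(1)\ge p-1/n$. By Lemma 3.6,
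$$\rho_r(1)\le p+Cr\varepsilon\quad(0\le r\le1/\varepsilon),\qquad\rho_{1/\varepsilon}(Y+\varepsilon)\le C\varepsilon.$$
Insert (3.8) into (3.7) and sum:
$$\sum_t\mathbb P(E_t,\,S^t\in\mathcal E)\le\mathbb E\big[\mathsf W_{\theta_{\tau(0)}}(\mathcal E);\ \tau(0)\in I\big]+C\ell\varepsilon.\tag{3.9}$$

*Step 4: return to the output.* Let $\Omega_0=\bigcap_t(G_t\cap\{r^t\le1/\varepsilon\})$, and write $v=\lambda[-t,\ell]-\lambda[-t,0]$. Path crossing gives $v_1\le S^{n/A}(\ell)$. Extending $k$ paths along the top $k$ lines gives $\sum_{j\le k}v_j\ge\sum_{i=n-k+1}^nB^{(i)}(\ell)$. Neither bound depends on $t$, so (2.2) yields $\mathbb E\max_tr^t\le C\ell$. By Markov's inequality and Lemma 3.3,
$$\mathbb P(\Omega_0^c)\le C\ell\varepsilon.$$

On $\Omega_0$, path crossing shows that each of $\tau(0)=t$ and $\tau(\ell)=t$ implies $E_t$. Hence, on $\Omega_0$,
$$\sum_t\mathbf 1_{E_t}\ge\mathbf 1\{\tau(0)\in I\}+\mathbf 1\{\tau(\ell)\in I,\ \tau(\ell)\ne\tau(0)\}.$$
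Taking $\mathcal E=C[0,\ell]$ in (3.9) gives $\mathbb P(\tau(\ell)\in I,\ \tau(\ell)\ne\tau(0))\le C\ell\varepsilon$. If $\tau(0)=\tau(\ell)=t$, then $M=S^t$ on $[0,\ell]$ by (2.1). A second application of (3.9) proves (3.6). ∎

The case of a single source gives
$$\|S^t-\mathsf W_{\theta_t}\|_\ell\le C_A\ell\varepsilon\qquad(n/A\le t\le An).\tag{3.10}$$

### 3.3 Proof of Theorem 2.1

We first extend (3.6), with $I=[n/A,An]$, to every admissible input. By conditioning, we may take $\nu$ deterministic. Choose finite sets $T_k$ increasing to a dense subset of $(0,\infty)$, with weights $\nu(-t)$.

Their exit points at $0$ converge to $\tau(0)$. On $\{\tau(\ell)>0\}$, their exit points at $\ell$ converge to $\tau(\ell)$. On the same event, their profiles converge to $H$ uniformly on $[0,\ell]$, by path crossing and Dini's theorem.

Apply (3.6) to a slightly larger closed interval and to a continuous test function with values in $[0,1]$. Let $k\to\infty$ using Fatou's lemma, and then shrink the interval to $I$. Regularity of finite measures extends the resulting inequality to Borel sets.

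It remains to treat $\{\tau(\ell)>An\}$. One option is to bound its contribution by its probability. For the other, put $t=An$. On this event, $B^{(n)}\le M\le S^t$ on $[0,\ell]$. The process $S^t-B^{(n)}$ is the increment of the running maximum of $L_{n-1}(-t,\cdot)-B^{(n)}$.

Let $\zeta$ be the first nonnegative time at which the latter process is at its running maximum. Its increments dominate those of $B^{(n-1)}-B^{(n)}$. By the strong Markov property, the maximum grows during $[\zeta,\zeta+\ell]$ by at least $\sqrt\ell$ in conditional mean. So (2.2) gives
$$\sqrt\ell\;\mathbb P(\zeta\le\ell)\le\mathbb ES^t(2\ell)\le2\ell/\sqrt A.$$
If $\zeta>\ell$, then $S^t=B^{(n)}$ on $[0,\ell]$. Also $\tau(0)\ge\tau(\ell)$, and $\tau(0)$ is independent of $B^{(n)}|_{[0,\ell]}$. Therefore
$$\begin{aligned}\mathbb P(M\in\mathcal E,\ \tau(\ell)>An)&\le\mathbb P(\tau(0)>An)\,\mathsf W_0(\mathcal E)+2\sqrt{\ell/A}\\&\le\mathbb E\big[\mathsf W_{\theta_{\tau(0)}}(\mathcal E);\ \tau(0)>An\big]+3\sqrt{\ell/A}.\end{aligned}$$
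Add this to (3.6) and to $\mathbb P(\tau(\ell)<n/A)$. ∎

### 3.4 Proof of Theorem 1.1

**Upper bound.** We may assume $\ell\le1/\varepsilon$. For $\nu\in\mathcal V$, the following holds outside probability $Ce^{-cn}$. By (2.3), the source $t=n/\beta^2$ has $X_t(\ell)\ge n/(2\beta)$. By Lemma 3.1 with $\eta$ small, every source outside $[n/A,An]$ has $X_t(\ell)\le n/(4\beta)$, provided $A=A(\alpha,\beta)$ is large. Now apply Theorem 2.1.

**Lower bound.** We need a concentration estimate for the best of many sources. Let $N=\lfloor n^{1/20}\rfloor$ and $Q(y)=\mathbb P(\Lambda(1)>y)$. Define $y_0$ by $Q(y_0)=1/N$. By (2.3), $y_0/\sqrt n\to2$.

**Lemma 3.8.** *Suppose that $0<t_1<\dots<t_N$ and $t_{i+1}/t_i\ge1+c/N$. For each $\eta\in(0,1)$ there is $C_\eta$ such that, for large $n$,*
$$\mathbb P\Big(\Big|\max_i\frac{\Lambda(t_i)}{\sqrt{t_i}}-y_0\Big|>\frac{C_\eta}{\varepsilon\sqrt n}\Big)\le3\eta.$$

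*Proof.* Define $y_-<y_0<y_+$ by $Q(y_-)=1/(\eta N)$ and $Q(y_+)=\eta/N$. By (2.3), these levels and the median of $\Lambda(1)$ lie within $C\sqrt n\varepsilon^2$ of $2\sqrt n$.

The ordered GUE eigenvalues have a log-concave density, so $-\log Q$ is convex. Its average slope between the median and $y_-$ is at least $c\log n/(\sqrt n\varepsilon^2)=c\varepsilon\sqrt n$. Hence
$$y_+-y_-\le C_\eta/(\varepsilon\sqrt n).$$
By a union bound, the maximum exceeds $y_+$ with probability at most $\eta$.

Let $\mathcal N_i$ count the coordinates of $\lambda(t_i)/\sqrt{t_i}$ above $y_-$. Then $\mathbb E\sum_i\mathcal N_i\ge1/\eta$. The determinantal property gives $\operatorname{Var}\mathcal N_i\le\mathbb E\mathcal N_i$.

Let $f_k$ be the orthonormal Hermite functions for the weight $e^{-y^2/2}$. For $i<j$ and $\varrho=\sqrt{t_i/t_j}$, the extended Hermite kernel [TW] and Bessel's inequality give
$$\operatorname{Cov}(\mathcal N_i,\mathcal N_j)=\sum_{k<n\le m}\varrho^{m-k}\Big(\int_{y_-}^\infty f_kf_m\Big)^2\le CN\max_{k<n}\int_{y_-}^\infty f_k^2.$$

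Split the last integral at $y'=2\sqrt n+C\sqrt n\varepsilon^2$, with $C$ so large that $Q(y')\le n^{-10}$. Hermite functions are uniformly bounded, so the part below $y'$ is $O(\sqrt n\varepsilon^2)$. The part above $y'$ is at most the expected number of eigenvalues there, hence at most $n^{-9}$.

Since $N^3\sqrt n\varepsilon^2\to0$, the sum of all the covariances is $o(1)$. Chebyshev's inequality gives $\mathbb P(\sum_i\mathcal N_i=0)\le\eta+o(1)$. ∎

The distance in Theorem 1.1 is nondecreasing in $\ell$. So we may assume $\ell\varepsilon\le c_1$, for a small constant $c_1$.

*The sources.* Fix $\kappa\in(1/\beta,1/\alpha)$. Choose $u_1<u_2<u_3<u_4$ near $\kappa^2$ so that $2\sqrt u-\kappa>\alpha u$ on $[u_1,u_4]$. Let $T_1$ and $T_2$ consist of $N$ equally spaced points spanning $[u_1n,u_2n]$ and $[u_3n,u_4n]$ respectively. Give $t\in T=T_1\cup T_2$ the weight $\nu_t=\kappa n-y_0\sqrt t$. For $x=O(1/\varepsilon)$,
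$$X_t(x)=\kappa n+\sqrt{t+x}\Big(\frac{L(-t,x)}{\sqrt{t+x}}-y_0\Big)+x\theta_t(1+o(1)).$$

For each such deterministic $x$, Lemma 3.8 shows that the maximum of the middle term over either group is at most $C_\eta/\varepsilon$ in absolute value, outside probability $6\eta$. The values of $\theta_t$ in the two groups are separated by a constant. Thus, for $x_*=K_\eta/\varepsilon$ with $K_\eta$ large,
$$\mathbb P(\tau(x_*)\in T_1)\ge1-6\eta,\qquad\mathbb P(\tau(-x_*)\in T_2)\ge1-6\eta.\tag{3.11}$$

*The test.* Let $h=\ell/2$, let $\bar\theta=(u_2^{-1/2}+u_3^{-1/2})/2$, and let $F$ be the standard normal distribution function. Put
$$p(x)=\mathbb EF\Big(\frac{H(x+h)-H(x)-\bar\theta h}{\sqrt h}\Big).$$
For $x\in[x_*,x_*+h]$, compare with the source $u_2n$ using (2.1), (3.10) and (3.11). This gives
$$p(x)\ge\tfrac12+2c_0-6\eta-C\ell\varepsilon,$$
where $c_0>0$ depends only on $u_2,u_3$. For small $\eta$ and $c_1$, the right side is at least $\frac12+c_0$. Comparison with $u_3n$ gives $p(-x_*-h)\le\frac12-c_0$ in the same way.

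At most $C/(\ell\varepsilon)$ steps of length $h$ lead from $-x_*-h$ into $[x_*,x_*+h]$. Hence some $x_0=O(1/\varepsilon)$ satisfies
$$p(x_0+h)-p(x_0)\ge c\ell\varepsilon.\tag{3.12}$$
The left side is the mean of a $[-1,1]$-valued function of the increments of $H$ on $[x_0,x_0+\ell]$. That function has mean zero under every law with stationary increments, and in particular under every $\mathsf W_\pi$.

*A continuous input.* For $k\ge\beta$ let
$$\nu^{k}(z)=\max\Big\{\beta z,\ \max_{t\in T}\big(\nu_t-k|z+t+x_0|\big)\Big\}.$$
For large $n$ we have $\nu_t<-\alpha(t+x_0)$ for all $t\in T$, so $\nu^k\in\mathcal V$. As $k\to\infty$, its profile decreases to the maximum of two profiles. One has the law of $H(x_0+\cdot)$, and the other comes from the input $\beta z$.

Since $\kappa>1/\beta$, Lemma 3.1 and (2.3) show that the first is the larger at $0$, $h$ and $\ell$, outside probability $Ce^{-cn}$. Bounded convergence and (3.12) give the lower bound for $\nu^k$ when $k$ is large. ∎

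### 3.5 Proof of Theorem 1.2

Write $\vartheta_n(x)=\sqrt{n/(\tau_n(x)\vee1)}$. Apply Theorem 2.1 after a translation, and let $n\to\infty$ and then $A\to\infty$. Since $\theta\mapsto\mathsf W_\theta$ is continuous in total variation on compact intervals, we obtain the following statement along any subsequence.

> (∗) If $\vartheta_n(\ell)$ is tight and $\vartheta_n(-\ell)\to\pi$ in law, then $M_n\to\mathsf W_\pi$ in total variation on $[-\ell,\ell]$.

**(a)** Work along the convergent subsequence. On $\{\tau_n(x)\le n/A\}$, (2.1) gives
$$M_n(x+1)-M_n(x)\ge L_n(-n/A,x+1)-L_n(-n/A,x).$$
The right side converges in law to $N(\sqrt A,1)$ by (3.10). The left side is tight, so $\vartheta_n(x)$ is tight for every $x$.

By (∗), any limit point $\pi$ of the laws of $\vartheta_n(-\ell)$ identifies the limit of $M_n$ on $[-\ell,\ell]$ as $\mathsf W_\pi$. The law $\pi*N(0,1)$ of a unit increment determines $\pi$. So $\pi$ is unique and does not depend on $\ell$, and (∗) gives convergence in total variation.

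An invariant law is its own limit, so it equals some $\mathsf W_\pi$. Driftless Brownian motion is almost surely not admissible, so $\pi(\{0\})=0$. The converse is the output theorem [HW, OY1].

**(b)** If $\Theta_n\to\pi$ in law, then $\vartheta_n(x)\to\pi$ for each $x$ by Lemma 3.2, and (∗) applies. If $M_n$ converges, the proof of (a) shows that $\vartheta_n(-1)$ converges in law on $[0,\infty)$. Lemma 3.2 then gives the same for $\Theta_n$.

**(c)** Assume the stated condition, which implies (1.2). Testing (1.1) at points $-x_k\sim n/\theta^2$ gives $\Phi(n)\ge n/\theta-o(n)$. Also $\nu(-t)\le C_\eta-(\theta-\eta)t$ for every $\eta>0$. These bounds force $t^*(n)/n\to\theta^{-2}$, and (b) applies.

Conversely, suppose $M_n\to\mathsf W_\theta$. By the proof of (a), $\tau_n(-1)/n\to\theta^{-2}$ in probability. Lemma 3.2(i) gives $t^*(s)=O(s)$, so $\Phi(s)\le Cs$ for large $s$. The inequality
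$$\nu(-t)\le\Phi(s)-2\sqrt{st},\tag{3.13}$$
with $s=t/C^2$, now proves (1.2). So (b) yields $t^*(s)\sim s/\theta^2$.

The function $\Phi$ is convex in $\sqrt s$, and $\Phi'(s)=\sqrt{t^*(s)/s}$ almost everywhere. Hence $\Phi(s)\sim s/\theta$. Taking $s=\theta^2t$ in (3.13) gives $\liminf_{x\to-\infty}\nu(x)/x\ge\theta$. Equality holds in (3.13) at $t=t^*(s)$, so $x_k=-t^*(k)$ is the required sequence. ∎

### 3.6 Proof of Theorem 1.3

We use two further published results.

- [DV, Proposition 4.3], after scaling. For any $u_0>0$, outside probability $Ce^{-cm^{3/2}}$, we have for all $u>0$
$$\Lambda(u)\le2\sqrt{nu}+\sqrt u\,n^{-1/6}\Big(m+C\log^{2/3}\big(1+n^{1/3}|\log(u/u_0)|\big)\Big).\tag{3.14}$$
- The joint law of the Busemann functions [SS]. For $0<\theta_-<\theta_+$, there is a coupling of $\mathsf W_{\theta_-}$ and $\mathsf W_{\theta_+}$ that is invariant when both inputs use the same services. The probability that its two components agree on $[0,\ell]$ tends to one as $(\theta_+-\theta_-)^2\ell\to0$.

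The proof of Theorem 1.2(c) gives $\Theta_n\to\theta$. Let $J=[n/(2\theta^2),2n/\theta^2]$. By Lemma 3.2 and stationarity, $\tau(0)$ and $\tau(\ell_n)$ lie in $J$ with probability tending to one.

*Curvature.* Let $t_x$ be the largest maximizer of $F_x(t)=\nu(-t)+2\sqrt{n(t+x)}$ over $t\ge-x$. Then $t_x$ is nonincreasing in $x$, and $t_x+x$ is stationary. The sequence $t_k-t_{k+1}$ is therefore stationary and nonnegative. Its averages tend to $1$ in probability, so its mean is $1$.

Fix a large constant $K$. By the maximal ergodic inequality, with probability at least $1-2/K$,
$$|t_k-t_0|\le K|k|\quad\text{for all }k\in\mathbb Z.$$
Condition on an input for which this holds and $t_0/n$ is close to $\theta^{-2}$.

Given $t=t_0+u\in J$ with $|u|\ge4K$, take $k$ of sign opposite to $u$, with $|k|=\lfloor|u|/2K\rfloor$. Then $t_k$ lies between $t_0$ and $t_0+u/2$. The maximality of $t_0$ and $t_k$ gives
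$$F_0(t)-F_0(t_0)\le(F_0-F_k)(t)-(F_0-F_k)(t_k)\le-\frac{cu^2}{Kn}.$$

*Localization.* Write $u=vn^{2/3}$, and use (3.14) together with (2.3) at the source $t_0$. For $x\in\{0,\ell_n\}$, uniformly over $t\in J$,
$$X_t(x)-X_{t_0}(x)\le n^{1/3}\big(O_{\mathbb P}(1)+C|v|-cv^2/K\big).$$
Hence, on $\{\tau(x)\in J\}$, we have $\tau(x)=t_0+O_{\mathbb P}(n^{2/3})$, uniformly over the inputs considered.

*Comparison.* Run the invariant pair with drifts $\theta_\pm=\Theta_n\pm K'n^{-1/3}$ through the same services. The same estimate gives
$$\tau_\pm(x)=n/\theta_\pm^2+O_{\mathbb P}(n^{2/3}),$$
with asymptotic bounds independent of $K'$. Indeed, the linear part of each input supplies the quadratic decay, and its Brownian part adds at most $n^{1/3}(O_{\mathbb P}(1)+|v|)$.

Since $|n/\theta_\pm^2-t_0|\ge cK'n^{2/3}$, taking $K'$ large makes the event
$$\tau_+(0)<\tau(\ell_n)\le\tau(0)<\tau_-(\ell_n)$$
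arbitrarily likely. On this event, (2.1) gives $M_n^-\le M_n\le M_n^+$ on $[0,\ell_n]$.

Because $\ell_n=o(n^{2/3})$, the two bounds agree there with probability tending to one, and $\|\mathsf W_{\theta_+}-\mathsf W_{\Theta_n}\|_{\ell_n}\to0$. Average over $\nu$, and let $n$, then $K'$, then $K$ tend to infinity. This proves the first assertion.

For $\nu(x)=\theta x$, the process $H_n(x)-\theta x-n/\theta$ is stationary. At $x=0$ it is $O_{\mathbb P}(n^{1/3})$, by Lemma 3.2, (2.3) and (3.14). Thus $M_n(\ell_n)-\theta\ell_n=O_{\mathbb P}(n^{1/3})$. Under any $\mathsf W_\pi$, the value at $\ell_n$ has density at most $\ell_n^{-1/2}$. This proves the last assertion. ∎

## Conclusion

A line of $n$ Brownian queues equilibrates every input in $\mathcal V$ on windows $o((n/\log n)^{1/3})$, and every stable ergodic input on windows $o(n^{2/3})$. Both scales are optimal, and the gap between them is caused by shocks. We have not determined the sharp rate inside the longer window for stationary inputs. For random inputs that violate (1.2), we identify all possible limits but give no explicit criterion for convergence.
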